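\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Approximation by Universal Curves]{An Elementary Proof of the Approximation Theorem for Universal Curves of Abel Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve is universal if every center of an Abel equation $\frac{dv}{dt}=a_1v^2+a_2v^3$ for which the path $\int_0^\cdot(a_1,a_2)\,ds$ stays on the curve comes from the vanishing of all iterated integrals of $a_1,a_2$. Brudnyi proved that every piecewise linear curve through the origin is a limit, in length and in the Hausdorff metric, of universal curves that have the same fundamental group, have no points of order greater than three, and are smooth at all points of order two. His proof rests on a deep theorem of S.\,D.\,Cohen about groups generated by translations and powers. We give a short self-contained proof, in which Cohen's theorem is replaced by the linear independence of the functions $(\xi-w)^{-2}$ for distinct $w$.
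\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with centers of the Abel differential equation
\begin{equation}\label{abel}
\frac{dv}{dt}=a_1v^2+a_2v^3,
\end{equation}
where $a_1,a_2\in L^\infty([0,T])$ are real. The equation is said to have a {\em center} on $[0,T]$ if $v(T)=v(0)$ for each solution with $|v(0)|$ small enough. Deciding when this happens is a much studied model for the Center-Focus problem of Poincar\'e; see \cite{BRY,Ga}.

One mechanism that produces a center is the vanishing of all the iterated integrals
\begin{equation}\label{iter}
\int_{0\le s_1\le\dots\le s_k\le T}a_{i_1}(s_1)\cdots a_{i_k}(s_k)\,ds_1\cdots ds_k,\qquad k\ge1,\quad i_1,\dots,i_k\in\{1,2\}.
\end{equation}
Centers of this kind are called {\em universal} \cite{B1}. They are best understood through the plane path
\[
\tilde A(t):=\Bigl(\int_0^ta_1(s)\,ds,\ \int_0^ta_2(s)\,ds\Bigr),\qquad 0\le t\le T.
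\]
A compact set $\Gamma\subset\RR^2$ is a {\em Lipschitz triangulable curve} if, after finitely many points are removed, it is a finite disjoint union of arcs with Lipschitz, locally bi-Lipschitz parametrizations by $(0,1)$. Following \cite{B3}, such a curve containing the origin is called {\em universal} if the equations \eqref{abel} with $\tilde A([0,T])\subset\Gamma$ have no centers other than universal ones.

The main theorem of Brudnyi's paper \cite{B3}, restated below as Theorem \ref{main}, approximates any piecewise linear curve by universal curves that are smooth away from their endpoints and triple points. The proof in \cite{B3}, the only one we know of, starts from the universality of curves made of horizontal and vertical segments \cite{B2}. That fact is deduced from Cohen's theorem \cite{Co} that translations and positive rational powers generate their free product, which is the subject of a paper of more than seventy pages. The given curve is made trivalent and replaced by a rectangular one. Universality is then carried along two explicit isotopies, for each of which the iterated integrals are shown to be polynomial in the parameter.

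Our proof needs neither Cohen's theorem nor a supply of curves already known to be universal, and it involves no isotopies. We first give the curve its final shape, with a short horizontal segment in every cycle, and then put bumps on these segments. In the coordinate $w=1/v+\int_0^\cdot a_1\,ds$ solutions are constant along horizontal segments. If a loop crosses such a segment $n$ times, with values $w_1,\dots,w_n$, then the first-order effect of a bump $\varphi$ on the final value of $w$ is
\[
\int\varphi(\xi)\sum_{j=1}^n\frac{c_j}{(\xi-w_j)^2}\,d\xi,\qquad c_j\ne0.
\]
If no shorter loop gives a center, the poles $w_j$ are distinct and the sum is not zero. So centers can be destroyed by induction on the length of the loop, and Baire's theorem destroys all of them at once.

The scheme of breaking a shortest relation by a perturbation and then applying Baire's theorem is a familiar way of proving that generic groups of transformations are free. See \cite{Gh} for homeomorphisms of the circle, and \cite{IP,MRR} for related genericity theorems about holomorphic germs. First variations of return maps are standard in the center problem (see \cite{Ga}), and the coordinate $w$ comes from the classical passage to an Abel equation of the second kind. Our contribution is the observation that on a horizontal segment these ideas reduce the theorem to a statement about poles.

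Section 2 states a criterion of universality, the perturbation theorem and the approximation theorem. All three are proved in Section 3.

\section{Formulation of Main Results}

\subsection{A Criterion of Universality}
Every Lipschitz path $\gamma=(x,y):[0,T]\to\RR^2$ defines an equation \eqref{abel} with $a_1=x'$, $a_2=y'$. Put $L(\gamma):=\int_0^T(|x'|+|y'|)\,dt$. As long as $0<|v|\le1$, we have $|(1/v)'|\le|x'|+|y'|$. Hence the solution $v(t,r)$ with $v(0,r)=r$ exists on $[0,T]$, and is holomorphic in $r$, in the complex disk
\begin{equation}\label{disk}
|r|<\frac1{1+L(\gamma)}.
\end{equation}
Writing $v(t,r)=\sum_{k\ge1}v_k(t)r^k$, we get $v_1=1$ and
\begin{equation}\label{rec}
v_k(t)=\int_0^t\Bigl(a_1\sum_{i+j=k}v_iv_j+a_2\sum_{i+j+l=k}v_iv_jv_l\Bigr)ds,\qquad k\ge2.
\end{equation}
The germ $P(\gamma):=v(T,\cdot)$ is the {\em first return map}, and the equation has a center exactly when $P(\gamma)=\id$. Reparametrizing $\gamma$ does not affect $P(\gamma)$. Concatenation of paths corresponds to composition of germs, and reversal to inversion. By \eqref{rec},
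\[
v_2(T)=x(T)-x(0),\qquad v_3(T)=v_2(T)^2+y(T)-y(0),
\]
so $P(\gamma)=\id$ is possible only for a closed path.

By a {\em smooth graph} we mean a finite union of images of $C^\infty$ embeddings $[0,1]\to\RR^2$, the {\em edges}, which meet only at common endpoints. The endpoints are the {\em vertices}. Such a set is Lipschitz triangulable. A {\em reduced loop} is a closed path that runs through a nonempty finite sequence of edges and never follows an edge immediately by its reverse. It may start at any vertex, and no condition relates its last edge to its first. We parametrize it piecewise smoothly with nonzero speed, and compare lengths of loops by counting edges.

\begin{Proposition}\label{crit}
Let $\Gamma$ be a smooth graph having the origin as a vertex. If $P(\gamma)\ne\id$ for every reduced loop $\gamma$ in $\Gamma$, then $\Gamma$ is universal.
\end{Proposition}

This is the easy part of the argument. It is a special case of \cite[Th.\,2.1]{B3} and goes back to \cite{B1}. We include a direct proof.

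\subsection{Generic Perturbations of Horizontal Segments}
Let $\Gamma$ be a smooth graph, and let $I$ be a finite disjoint union of closed horizontal segments, each lying in the interior of an edge. Denote by $\mathcal F_0$ the space of real $C^\infty$ functions on $I$ that vanish near the ends of the segments, and by $\mathcal F$ its closure in the Fr\'echet space $C^\infty(I)$. Extended by zero, a function $f\in\mathcal F$ is smooth on every edge of $\Gamma$. We set
\[
\Phi_f(p):=p+(0,f(p)),\qquad p\in\Gamma.
\]
For small $\delta>0$ the rectangles forming $I+\{0\}\times[-\delta,\delta]$ are disjoint and meet $\Gamma$ only in $I$. If $\max|f|\le\delta$, then $\Phi_f$ is therefore a homeomorphism of $\Gamma$ onto a smooth graph with the same vertices.

\begin{Th}\label{generic}
Suppose that every reduced loop in $\Gamma$ passes through $I$. Then for all $f$ in a dense $G_\delta$ subset of $\mathcal F$ we have
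\[
P(\Phi_f\circ\gamma)\ne\id\quad\text{for every reduced loop $\gamma$ in $\Gamma$.}
\]
\end{Th}

\subsection{Approximation of Piecewise Linear Curves by Universal Ones}
A {\em piecewise linear curve} is a finite union of nondegenerate closed segments. The {\em order} ${\rm ord}(p)$ of a point $p$ of a curve $\Gamma$ is the number of components of $(\Gamma\cap D)\setminus\{p\}$ for all small open disks $D$ centered at $p$. For a vertex of a smooth graph this is its degree. We write $S_\Gamma$ for the set of points whose order is not $2$, $\mathcal H^1$ for one-dimensional Hausdorff measure, and $d_{\mathcal H}$ for the Hausdorff distance.

\begin{Th}[{Brudnyi \cite[Th.\,2.7]{B3}}]\label{main}
For every piecewise linear curve $\Gamma\subset\RR^2$ containing the origin there are Lipschitz triangulable curves $\Gamma_i$, $i\in\mathbb N$, containing the origin and having the following properties:
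\begin{itemize}
\item[(a)] $\Gamma_i$ is universal and $\pi_1(\Gamma_i)\cong\pi_1(\Gamma)$;
\item[(b)] all points of $\Gamma_i$ have order at most $3$;
\item[(c)] $\Gamma_i\setminus S_{\Gamma_i}$ is a closed $C^\infty$ submanifold of $\RR^2\setminus S_{\Gamma_i}$;
\item[(d)] $\mathcal H^1(\Gamma_i)\to\mathcal H^1(\Gamma)$ and $d_{\mathcal H}(\Gamma_i,\Gamma)\to0$ as $i\to\infty$.
\end{itemize}
\end{Th}

\subsection{Remarks on Genericity}
Theorems 2.5 and 2.6 of \cite{B3} show that universality persists under generic deformations of a curve that is universal to begin with. Theorem \ref{generic} makes no such assumption, and this is what frees the proof from \cite{B2} and \cite{Co}. On the other hand, our method does not test a prescribed curve. In particular, we do not reprove that all rectangular curves are universal.

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\mathcal T$ be the universal cover of the component of $\Gamma$ containing $0$. It is a locally finite tree. We give it the arc length metric and fix a vertex $o$ over $0$. Let $\xi_1,\xi_2$ be the coordinates of $\RR^2$, pulled back to $\mathcal T$. For a continuous function $G$ on $\mathcal T$, integration along geodesics defines locally Lipschitz functions
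\[
G_i(p):=\int_o^pG\,d\xi_i,\qquad i=1,2.
\]

Let $\gamma:[0,T]\to\Gamma$ be a Lipschitz path with $\gamma(0)=0$ and $\gamma'=(a_1,a_2)$, and let $\hat\gamma$ be its lift starting at $o$. The lift is Lipschitz, since the distance from $\hat\gamma(s)$ to $\hat\gamma(t)$ is at most the length of $\gamma|_{[s,t]}$. We have
\begin{equation}\label{prim}
G_i(\hat\gamma(t))=\int_0^tG(\hat\gamma(s))\,a_i(s)\,ds.
\end{equation}
Indeed, both sides are Lipschitz and vanish at $t=0$. By the chain rule, their derivatives agree at almost all times when $\hat\gamma$ is inside an edge. At almost all times when $\hat\gamma$ is at a vertex both derivatives are zero, because the derivative of a Lipschitz function vanishes almost everywhere on each level set.

The coefficients \eqref{rec}, and the integrals \eqref{iter} with $t$ in place of $T$, are built from the constant $1$ by sums, products and the operations $g\mapsto\int_0^\cdot ga_i\,ds$. By \eqref{prim} and induction, each of them equals $F(\hat\gamma(t))$ for a continuous function $F$ on $\mathcal T$ that does not depend on $\gamma$. Thus $P(\gamma)$ and the integrals \eqref{iter} depend only on the point $\hat\gamma(T)$.

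Now suppose that $P(\gamma)=\id$. Then $\gamma$ is closed, so $\hat\gamma(T)$ is a vertex over $0$. If $\hat\gamma(T)\ne o$, the geodesic from $o$ to $\hat\gamma(T)$ projects to a reduced loop whose first return map is $\id$, contrary to the hypothesis. So $\hat\gamma(T)=o$, and the integrals \eqref{iter} are those of the constant path, that is, zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For a reduced loop $\gamma$ put
\[
Z_\gamma:=\{f\in\mathcal F\,:\,P(\Phi_f\circ\gamma)=\id\}.
\]
By \eqref{rec}, each Taylor coefficient of $P(\Phi_f\circ\gamma)$ is continuous in $f$, so $Z_\gamma$ is closed. There are only finitely many reduced loops of each length. By Baire's theorem it is therefore enough to show that each $Z_\gamma$ has empty interior.

Suppose not, and let $\gamma:[0,T]\to\Gamma$ be a shortest reduced loop for which $Z_\gamma$ has nonempty interior $O$. The finitely many sets $Z_\beta$ with $\beta$ shorter than $\gamma$ are closed and nowhere dense. So we can choose $f\in O\cap\mathcal F_0$ lying in none of them. Since $\gamma$ passes through $I$ and $f\in\mathcal F_0$, there is an open segment $J\subset I$ that is traversed by $\gamma$ and on which $f=0$. Let $e$ be the edge containing $J$, and let $t_1<\dots<t_n$ be the times at which $\gamma$ passes through the midpoint of $J$. Put $\sigma=(x,y):=\Phi_f\circ\gamma$, and let $v(t,r)$ be the solution of the equation defined by $\sigma$.

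\medskip
{\bf I.} {\em For all small $r>0$ the numbers $v(t_1,r),\dots,v(t_n,r)$ are distinct.}

Let $i<j$, and orient $e$ in the direction of its $i$th traversal. The part of $\gamma$ from the $i$th to the $j$th traversal, inclusive, has the form $e\alpha e$ or $e\alpha e^{-1}$ for some edge path $\alpha$. Put $\beta:=e\alpha$ in the first case. Put $\beta:=\alpha$ in the second, where $\alpha$ is nonempty because $\gamma$ is reduced. In both cases $\beta$ is a reduced loop shorter than $\gamma$, and $P(\sigma|_{[t_i,t_j]})$ is conjugate to $P(\Phi_f\circ\beta)$ by the map corresponding to a piece of $\Phi_f(e)$.

By the choice of $f$, the analytic germ $P(\sigma|_{[t_i,t_j]})$ is thus not the identity, so it has no fixed points in a punctured neighborhood of $0$. It sends $v(t_i,r)$ to $v(t_j,r)$, and $v(t_i,r)$ is nonzero and tends to $0$ with $r$. This proves the claim.

Fix such an $r$ with $0<r<1/(2+L(\sigma))$.

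\medskip
{\bf II.} {\em The first variation.}

Identify $J$ with its projection to the horizontal axis. Take $\varphi\in C_c^\infty(J)\subset\mathcal F$ and put $\psi:=\varphi\circ\gamma$, so that
\[
\Phi_{f+\lambda\varphi}\circ\gamma=(x,\,y+\lambda\psi).
\]
For small real $\lambda$ we have $f+\lambda\varphi\in O$, and $r$ lies in the disk \eqref{disk} for this path. The corresponding solution $u_\lambda$ of \eqref{abel} with $u_\lambda(0)=r$ is therefore defined on $[0,T]$, is positive, and satisfies $u_\lambda(T)=r$. The function $W_\lambda:=x+1/u_\lambda$ solves
\[
W_\lambda'=\frac{y'+\lambda\psi'}{x-W_\lambda},
\]
and its values at $0$ and $T$ do not depend on $\lambda$. Put $w:=W_0=x+1/v(\cdot,r)$ and $\eta:=\partial_\lambda W_\lambda|_{\lambda=0}$. Then
\[
\eta'=\frac{y'}{(x-w)^2}\,\eta+\frac{\psi'}{x-w},\qquad\eta(0)=\eta(T)=0.
\]
Solving this linear equation, we obtain
\begin{equation}\label{var}
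\int_0^T\frac{b\,\psi'}{x-w}\,dt=0,\qquad\text{where}\quad b(t):=\exp\int_t^T\frac{y'}{(x-w)^2}\,ds>0.
\end{equation}

The integrand vanishes except during the $n$ crossings of $J$. During the $j$th crossing $y'=0$, so $w$ and $b$ are equal to the constants $w_j:=w(t_j)$ and $b_j:=b(t_j)$. Also $w_j\notin J$, because $w-x>0$. Let $\epsilon_j=1$ if this crossing goes from left to right, and $\epsilon_j=-1$ otherwise. After an integration by parts, \eqref{var} becomes
\[
0=\sum_{j=1}^n\epsilon_jb_j\int_J\frac{\varphi'(\xi)}{\xi-w_j}\,d\xi=\int_J\varphi(\xi)R(\xi)\,d\xi,
\qquad R(\xi):=\sum_{j=1}^n\frac{\epsilon_jb_j}{(\xi-w_j)^2}.
\]
The rational function $R$ does not depend on $\varphi$, and $\varphi$ is arbitrary. Hence $R$ vanishes on $J$, and so identically.

But $x(t_1)=\dots=x(t_n)$, so by part {\bf I} the numbers $w_j=x(t_j)+1/v(t_j,r)$ are distinct. Thus $R$ has a double pole at each of them, a contradiction.
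\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\Gamma$ as a graph with straight edges and with the origin among its vertices. Let $\varepsilon>0$ be so small that the closed disks of radius $\varepsilon$ about the vertices and about the midpoints of the edges are disjoint, and each meets only the edges through its center. We make three changes to $\Gamma$.

\begin{enumerate}
\item At each vertex, delete the part of $\Gamma$ inside the open disk. Add the boundary circle with a gap in it, the gap being a short open arc whose closure misses $\Gamma$.

\item At the midpoint $p$ of an edge with direction $(\cos\theta,\sin\theta)$, replace the diameter of the disk by the arc
\[
s\mapsto p+\varepsilon s\,\bigl(\cos(\theta\chi(s)),\,\sin(\theta\chi(s))\bigr),\qquad -1\le s\le1.
\]
Here $\chi$ is a fixed even $C^\infty$ function equal to $0$ near $0$ and to $1$ near $\pm1$. This is a smoothly embedded arc in the disk. It agrees with the diameter near its ends, and it contains a horizontal segment about $p$.

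\item Translate the result by a vector of length $\varepsilon$, so that an end of the circular arc drawn about the origin moves to the origin.
\end{enumerate}

We obtain a smooth graph $\Gamma^\varepsilon$. Its vertices are the points where the old edges meet the circular arcs, which have degree $3$, and the ends of these arcs, which have degree $1$. Collapsing each circular arc to a point gives a space homeomorphic to $\Gamma$. Collapsing a contractible subcomplex is a homotopy equivalence, so $\pi_1(\Gamma^\varepsilon)\cong\pi_1(\Gamma)$. Apart from the translation, we have only removed and added boundedly many arcs of length $O(\varepsilon)$ in disks of radius $\varepsilon$. Hence
\begin{equation}\label{close}
\mathcal H^1(\Gamma^\varepsilon)=\mathcal H^1(\Gamma)+O(\varepsilon),\qquad d_{\mathcal H}(\Gamma^\varepsilon,\Gamma)=O(\varepsilon).
\end{equation}

Let $I$ consist of one closed horizontal segment from each of the arcs in (2). A reduced loop cannot stay inside a circular arc, so it passes through $I$. Theorem \ref{generic} provides $f\in\mathcal F$ such that $P(\Phi_f\circ\gamma)\ne\id$ for all reduced loops $\gamma$ in $\Gamma^\varepsilon$. We may take $f$ so small that $|f|,|f'|\le\varepsilon$ and $\Phi_f$ is a homeomorphism onto a smooth graph.

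The reduced loops of $\Phi_f(\Gamma^\varepsilon)$ are the paths $\Phi_f\circ\gamma$, and the origin is one of its vertices. So $\Phi_f(\Gamma^\varepsilon)$ is universal by Proposition \ref{crit}, which gives (a). Its edges are smooth and all its vertices have degree $1$ or $3$, which gives (b) and (c). Finally, $\Phi_f$ moves points by at most $\varepsilon$ and changes the length by at most $\varepsilon\,\mathcal H^1(I)$, so \eqref{close} also holds for $\Phi_f(\Gamma^\varepsilon)$. Letting $\varepsilon$ run through a sequence tending to $0$, we obtain (d).
\end{proof}

\begin{R}
The free ends of the circular arcs are allowed by Theorem \ref{main}, and they spare us any smoothing of corners. They can also be avoided. At a vertex of degree at least $2$, stop the circular arc at the first and last edges that it meets, and round off the two corners, using for all $\varepsilon$ scaled copies of one rounding. Leave the vertices of degree $1$ alone. In (3), translate a nearby point of the curve to the origin and declare it a vertex. The rest of the proof applies to these curves as well, and they have the same number of endpoints as $\Gamma$.
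\end{R}

\end{document}
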